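\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\C{{\mathbb C}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\P{{\mathbb P}} \def\H{{\mathbb H}} \def\F{{\mathbb F}}
\def\cF{{\mathcal F}} \def\e{\varepsilon}
\def\Im{\operatorname{Im}} \def\poly{\operatorname{poly}}
\def\Gal{\operatorname{Gal}} \def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}} \def\PGL{\operatorname{PGL}}
\def\PSL{\operatorname{PSL}} \def\Wr{\mathrm{Wr}}
\def\sp{{\mathrm{sp}}}
\def\secref#1{\S\ref{#1}}

\begin{document}

\title{A short proof of effective Andr\'e-Oort in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini gave effective bounds for the maximal special subvarieties
  of a variety $X\subset Y(1)^n$ over a number field $\F$. They depend
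  only on $\deg X$ and $[\F:\Q]$, apart from the discriminants
  attached to one exceptional quadratic field. We give a short proof
  of this theorem, with polynomial bounds. It rests on the box
  principle, a Wronskian and the product formula, and uses no
  o-minimality, counting theorem, Ax-Lindemann theorem,
  equidistribution or small split primes. Analytic number theory
  enters only through a lower bound for $L(1,\chi)$, and the effective
  bound now available removes the exceptional field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}

The curve $Y(1)$ is the $j$-line, and $j$ also stands for the
coordinatewise map $\H^n\to Y(1)^n$. For a quadratic $\tau\in\H$ let
$\Delta(\tau)$ be the discriminant of its minimal polynomial over
$\Z$. We call $p=j(\tau)$ \emph{special} and put
$\Delta(p):=\Delta(\tau)$ and $K(p):=\Q(\tau)$. For a point $P$ whose
coordinates are all special, $D(P)$ is the largest of the numbers
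$|\Delta(P_i)|$.

Split $\{1,\ldots,n\}$ into a possibly empty set $S_0$ and non-empty
\emph{blocks} $S_1,\ldots,S_w$. A \emph{special subvariety} $V$ is the
image under $j$ of a set parametrized by $z\in\H^w$ as
\begin{equation}\label{eq:special}
  \tau_i=t_i \quad(i\in S_0), \qquad \tau_i=g_iz_b \quad(i\in S_b,\ b\ge1).
\end{equation}
Here the $t_i$ are quadratic, the $g_i$ are primitive integer matrices
of positive determinant, and one $g_i$ in each block is the identity.
This is equivalent to the usual definition by modular equations, see
\cite{pila}. We set
\begin{equation*}
  D(V):=\max_{i\in S_0}|\Delta(t_i)|, \qquad
  \lambda(V):=1+\max_{i\in S_0}L(1,\chi_{\Q(t_i)})^{-1},
\end{equation*}
where $\chi_K$ is the quadratic character of $K$ and an empty maximum
is zero. Given an imaginary quadratic field $K_*$, we obtain $D_*(V)$
and $\lambda_*(V)$ by leaving out the indices with $\Q(t_i)=K_*$.

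For $X\subset Y(1)^n$ defined over $\bar\Q$, let $\F_X$ be the field
of definition, $\deg X$ the sum of the degrees of the irreducible
components, and $X^\sp$ the set of maximal special subvarieties. We
abbreviate $\deg_\Q X:=[\F_X:\Q]\cdot\deg X$.

The dimension $n$ is fixed. The symbols $c$ and $c(\cdots)$ denote
positive effective constants, which depend only on $n$ and the
displayed parameters and may change from line to line. For $B\ge2$ we
write $\poly(B)$ for $B^c$.

\subsection{Results}

Binyamini \cite[Theorem~1]{bin:ao} proved that every $V\in X^\sp$
satisfies
\begin{equation}\label{eq:binyamini}
  \begin{gathered}
    \deg V,\ D_*(V)\le c(\deg X,[\F_X:\Q]),\\
    D(V)\le c(\Delta_*,\deg X,[\F_X:\Q]),
  \end{gathered}
\end{equation}
where $K_*$ is the possible exception in the Siegel-Tatuzawa theorem
and $\Delta_*$ is its discriminant. Our aim is a short proof of the
following statement, which contains all three estimates whatever the
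field $K_*$ may be.

\begin{Thm}\label{thm:main}
  For every $X\subset Y(1)^n$ over $\bar\Q$ and every $V\in X^\sp$,
  \begin{equation*}
    \deg V,\ D(V)\le\poly(2\deg_\Q X).
  \end{equation*}
\end{Thm}

All the work goes into the next inequality, whose proof uses no lower
bound for $L$-values.

\begin{Thm}\label{thm:lambda}
  For $X$ and $V$ as above,
  \begin{equation*}
    \deg V,\ D(V)\le\poly(2\lambda(V)\deg_\Q X).
  \end{equation*}
\end{Thm}

To pass to Theorem~\ref{thm:main} we need Siegel's inequality with an
effective constant: for every $\e>0$ and every imaginary quadratic
field $K$, of discriminant $d_K$,
\begin{equation}\label{eq:siegel}
  L(1,\chi_K)\ge c(\e)|d_K|^{-\e}.
\end{equation}
This is a consequence of OpenAI's theorem that there are no
Landau-Siegel zeros \cite{openai:siegel}. Granville
\cite[Corollary~3]{granville} gives an elementary proof, a few pages
long, of the stronger bound $L(1,\chi_K)\ge c/\log|d_K|$.

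The method does not depend on this recent result.
In~\secref{sec:tatuzawa} we derive~\eqref{eq:binyamini} from
Tatuzawa's theorem instead. On that route the field $K_*$ depends on
$n$, whereas in \cite{bin:ao} it does not.

\subsection{Overview of the proof}

\subsubsection{Earlier approaches}

The proof in \cite{bin:ao} makes Pila's argument \cite{pila}
effective. Besides Tatuzawa's theorem it needs four substantial
inputs:
\begin{enumerate}
\item an effective Pila-Wilkie theorem for Noetherian functions
  \cite{bin:noetherian};
\item an effective form of Duke's theorem, which rests on subconvexity;
\item Pila's Ax-Lindemann theorem for $j$;
\item multiplicity estimates for trajectories of vector fields.
\end{enumerate}
Later counting theorems dispense with the second input, but are
themselves deep. Point counting for foliations \cite{bin:foliations}
gives bounds polynomial in the degree and height of $X$, ineffective
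only through Siegel's constant. The theory of Log-Noetherian functions
\cite{bin:ln} makes the counting effective on the whole fundamental
domain. Combined with~\eqref{eq:siegel} these results already remove
the exceptional field, see \cite{pila:survey}, and we claim no novelty
for that. Edixhoven's approach under GRH \cite{edixhoven:n} avoids
counting, but needs very small split primes. These follow from a
zero-free half-plane as in \cite{openai:qrh}, a far stronger result
than~\eqref{eq:siegel}.

We use none of these tools. Theorem~\ref{thm:lambda} is proved from
classical facts on $j$ and complex multiplication, B\'ezout's
inequality, and textbook algebra and function theory.

\subsubsection{Eliminating one variable}

Suppose that a special point $P$ satisfies a non-modular equation
$F(P)=0$ over $\Q$ of small degree. We produce another equation of
small degree which omits a variable. The conjugates of $P$ lift to
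quadratic points $\tau$ on the analytic hypersurface $F(j(\tau))=0$,
and there are three steps.
\begin{enumerate}
\item The box principle gives an integer polynomial $G(\tau)$ that is
  small on a piece of this hypersurface. By Liouville's inequality it
  vanishes at many of the lifts.
\item A Wronskian in two of the variables shows that $G$ is not too
  small on a curve in the hypersurface through each of these lifts.
\item The box principle gives an integer polynomial in
  $G,j(\tau_2),\ldots,j(\tau_n)$ that is far smaller on the
  hypersurface. After dividing by a power of $G$ we obtain a
  polynomial in $n-1$ variables that is tiny at many conjugates of
  $P$. Since $P$ has small height, it vanishes at $P$ by the product
  formula.
\end{enumerate}
The third step appears to be new in this context, and is the source of
the simplification. It returns us to an \emph{algebraic hypersurface}
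in $Y(1)^{n-1}$. We therefore never have to decompose or parametrize
analytic sets of higher codimension, and the only functional
transcendence we need concerns plane curves.

\subsubsection{Origin of the other ideas}

The first step goes back to Bombieri and Pila \cite{bp}. We build the
auxiliary function in the manner of Waldschmidt \cite{waldschmidt};
Wilkie \cite{wilkie} used the Thue-Siegel lemma in a similar way for
point counting. The closest earlier work is \cite{bin:foliations}.
From it come the plan of keeping all estimates polynomial in degrees
and logarithmic heights, and the use of derivatives along a vector
field to bound a function from below. The smallness of the height of
singular moduli is well known, see Habegger \cite{habegger}. Masser and
Zannier \cite{mz} used height bounds to keep most conjugates away from
a degenerate locus. Lemma~\ref{lem:bialgebraic} and its proof by
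monodromy are standard, compare \cite{edixhoven:2,uy}. The descent
in~\secref{sec:descent} is modelled on \cite{edixhoven:n}.

\section{Auxiliary results}

\subsection{Special points and their heights}

We refer to \cite{cox} for the following facts. The special points of
discriminant $\Delta=f^2d_K$ are the values of $j$ at
$(-b+\sqrt\Delta)/2a$, where $a,b$ are the first two coefficients of a
primitive reduced form of discriminant $\Delta$. In particular
$|b|\le a\le|\Delta|^{1/2}$ and $a\mid b^2-\Delta$. These points are
the roots of an irreducible monic polynomial $H_\Delta\in\Z[x]$. By
the class number formula its degree satisfies
\begin{equation}\label{eq:class}
  h(\Delta)\ge\frac{|\Delta|^{1/2}}\pi L(1,\chi_K)
  \prod_{\ell\mid f,\ \ell\text{ prime}}\Big(1-\frac1\ell\Big)
  \ge c(\e)L(1,\chi_K)|\Delta|^{1/2-\e}.
\end{equation}
For $N\ge1$ the modular polynomial $\Phi_N\in\Z[x,y]$ is irreducible
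of degree at least $N$. It vanishes at $(j(\tau),j(\tau'))$ exactly
when $\tau'=g\tau$ for a primitive integer matrix $g$ of determinant
$N$. We call $H_\Delta(x_i)$ and $\Phi_N(x_i,x_k)$, for $i\ne k$, the
\emph{special polynomials}, of \emph{level} $|\Delta|$ and $N$
respectively.

Let $\cF\subset\H$ be the standard fundamental domain. For a special
$P\in Y(1)^n$ put
\begin{equation*}
  \Lambda(P):=\{\tau\in\cF^n: j(\tau)\in\Gal(\bar\Q/\Q)\cdot P\},
\end{equation*}
and let $y(P)$ be the mean of $\sum_i\Im\tau_i$ over $\Lambda(P)$. This
number serves as the height of $P$. Note that $y(P)=\sum_iy(P_i)$.

\begin{Lem}\label{lem:height}
  A special point $p\in Y(1)$ with discriminant $\Delta$ and field $K$
  satisfies $y(p)\le c(\e)|\Delta|^\e/L(1,\chi_K)$.
\end{Lem}
\begin{proof}
  We have $h(\Delta)y(p)=\frac12|\Delta|^{1/2}\sum1/a$, summed over the
  reduced forms. For each $b$ the divisor bound leaves at most
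  $c(\e)|\Delta|^\e$ values of $a$, each at least $\max(1,|b|)$. Hence
  $\sum1/a\le c(\e)|\Delta|^\e\log|\Delta|$. Now
  use~\eqref{eq:class} and rename $\e$.
\end{proof}

\subsection{Polynomials at special points}

We say that an integer polynomial has \emph{size at most $L$}, where
$L\ge1$, if its degree is at most $L$ and the absolute values of its
coefficients sum to at most $e^L$. The $q$-expansion gives
\begin{equation}\label{eq:growth}
  \log^+|j(\tau)|\le c\Im\tau \qquad\text{for }\tau\in\cF.
\end{equation}

\begin{Lem}\label{lem:liouville}
  Let $P\in Y(1)^n$ be special and let $A\in\Z[x_1,\ldots,x_n]$ have
  size at most $L$.
  \begin{enumerate}
  \item[(a)] If $\tau\in\Lambda(P)$ and $A(\tau)\ne0$, then
    $|A(\tau)|\ge D(P)^{-cL}$.
  \item[(b)] If $A(P)\ne0$ and $t>0$, then the proportion of
    $\tau\in\Lambda(P)$ with $|A(j(\tau))|\le e^{-tL}$ is at most
    $c\,y(P)/t$.
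  \end{enumerate}
\end{Lem}
\begin{proof}
  (a) Let $a_i$ be the first coefficient of the form attached to
  $\tau_i$. Then $a_i\tau_i$ is an algebraic integer, and $a_i$ and
  $|a_i\tau_i|$ are at most $D(P)^{1/2}$. So
  $(a_1\cdots a_n)^{\deg A}A(\tau)$ is a non-zero algebraic integer of
  degree at most $2^n$ whose conjugates have modulus at most
  $e^LD(P)^{nL/2}$. Its norm has modulus at least $1$, and the claim
  follows.

  (b) The product of $A(j(\tau))$ over $\Lambda(P)$ is a non-zero
  integer. Hence the mean of $\log^+|A(j(\tau))^{-1}|$ is at most the
  mean of $\log^+|A(j(\tau))|$, which is at most $cLy(P)$
  by~\eqref{eq:growth}. Apply Markov's inequality.
\end{proof}

Let $\delta(P)$ be the least degree of a non-zero polynomial over $\Q$
that vanishes at $P$. The next lemma is the reason why the height of
$X$ never appears.

\begin{Lem}\label{lem:equation}
  Let $P$ be special and let $B\ge\max(2,\delta(P),y(P))$. Then $P$ is
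  a zero of an integer polynomial $F$ of degree $\delta(P)$ and size
  at most $\poly(B)$.
\end{Lem}
\begin{proof}
  Choose a minimal set of monomials $m_0,\ldots,m_r$ of degree at most
  $\delta(P)$ whose values at $P$ are linearly dependent over $\Q$.
  Let $F=\sum a_km_k$ be the relation, with coprime integer
  coefficients. The matrix $(m_k(P^\sigma))$, whose rows are indexed
  by the conjugates of $P$, has rank $r$. Pick $r$ independent rows.
  Their signed maximal minors are $\mu_k=\alpha a_k$ for some
  $\alpha\ne0$, and $\alpha$ is an algebraic integer because the $a_k$
  are coprime. Thus $\log|a_k|$ is at most the mean of
  $\log|\mu_k^\sigma|$ over the conjugates of $\mu_k$.
  By~\eqref{eq:growth} this mean is at most
  $\log r!+cr\delta(P)y(P)$, and $r<(B+1)^n$.
\end{proof}

\subsection{An auxiliary polynomial}

For a non-zero polynomial $\Psi$, let $\Psi^\flat$ be the coefficient
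of the lowest power of the first variable that occurs in $\Psi$. It is
a non-zero polynomial in the other variables. A function holomorphic
on a closed set is understood to be holomorphic in a neighborhood of
it.

\begin{Lem}\label{lem:division}
  Let $g$ and $u=(u_1,\ldots,u_m)$ be holomorphic on the closed unit
  disc. Suppose that $g(0)=0$, that $|g|\le e^M$, and that
  $|g(t_0)|\ge e^{-M}$ for some $t_0$ with $|t_0|=1/2$. Then every
  non-zero polynomial $\Psi$ of degree at most $L$ satisfies
  \begin{equation*}
    |\Psi^\flat(u(0))|\le e^{5ML}\max_{|t|=1}|\Psi(g(t),u(t))|.
  \end{equation*}
\end{Lem}
\begin{proof}
  The function $M-\log|g|$ is non-negative and superharmonic, and is
  at most $2M$ at $t_0$. The Poisson kernel at $t_0$ is at least
  $1/3$, so the mean of this function over the unit circle is at most
  $6M$. Thus the mean of $\log|g|$ is at least $-5M$. Write
  $\Psi(g,u)=g^k\phi$ with $k\le L$ and $\phi(0)=\Psi^\flat(u(0))$.
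  The claim follows since $\log|\phi(0)|$ is at most the mean of
  $\log|\phi|=\log|\Psi(g,u)|-k\log|g|$.
\end{proof}

For a polydisc $U$ we write $sU$ for the concentric polydisc with radii
multiplied by~$s$.

\begin{Lem}\label{lem:aux}
  Let $M\ge2$, and let $f,u_1,\ldots,u_n$ be holomorphic and bounded by
  $e^M$ on a closed polydisc $U\subset\C^n$. Suppose that
  $|f(z^*)|\ge e^{-M}$ for some $z^*\in\frac1{10}U$. Then there are
  $L\le\poly(M)$ and a non-zero $A\in\Z[x_1,\ldots,x_n]$ of size at
  most $L$ such that
  \begin{equation*}
    |A(u(z))|\le e^{-ML}
    \qquad\text{for all }z\in\tfrac1{10}U\text{ with }f(z)=0.
  \end{equation*}
\end{Lem}
\begin{proof}
  We may take $U$ to be the unit polydisc and $M$ to be an integer. Put
  $L=CM^{n+1}$ and $T=20ML$, where the integer $C$ is large in terms
  of $n$. Consider the polynomials $\Psi$ in $n+1$ variables, of
  degree at most $L$, with coefficients in $\{0,\ldots,2^L-1\}$. There
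  are at least $2^{L^{n+2}/(n+1)!}$ of them. They and their
  differences have size at most $L$, so by Cauchy's inequalities the
  Taylor coefficients of $\Psi(f,u)$ at $0$ have modulus at most
  $e^{2ML}$.

  Cut the disc of radius $e^{2ML}$ into at most $e^{3T}$ pieces of
  diameter at most $e^{-T}$. There are at most $T^n$ Taylor
  coefficients of order less than $T$. The number of ways to assign
  them to pieces is therefore at most
  \begin{equation*}
    \exp(3T^{n+1})=\exp(3\cdot20^{n+1}L^{n+2}/C)<2^{L^{n+2}/(n+1)!}.
  \end{equation*}
  So two of our polynomials give the same assignment. Their difference
  $\Psi\ne0$ satisfies, on $\frac12U$,
  \begin{equation*}
    |\Psi(f,u)|\le2^ne^{-T}+e^{2ML}\sum_{k\ge T}(k+1)^n2^{-k}\le e^{-6ML}.
  \end{equation*}
  Put $A=\Psi^\flat$. If $z\in\frac1{10}U$ and $f(z)=0$, the disc
  $t\mapsto z+2t(z^*-z)$, $|t|\le1$, lies in $\frac12U$ and passes
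  through $z^*$ at $t=1/2$. Apply Lemma~\ref{lem:division} to the
  restrictions of $f$ and $u$ to this disc.
\end{proof}

\section{Estimates for relations between special points}

In this section we show that a special point with an equation of small
degree has a special equation of small degree.

\begin{Prop}\label{prop:relation}
  Let $P\in Y(1)^n$ be special and let
  $B\ge\max(2,\delta(P),y(P),\log D(P))$. Then $P$ is a zero of a
  special polynomial of degree at most $\poly(B)$.
\end{Prop}

Put $\beta(x):=x(x-1728)$ and $v:=\beta(j)/j'$. The only critical
values of $j$ are $0$ and $1728$, so $v$ is holomorphic on $\H$. For
$n\ge2$ and $F\in\Z[x_1,\ldots,x_n]$ we define holomorphic vector
fields on $\H^n$ by
\begin{equation*}
  \theta_i:=2v(\tau_i)\frac\partial{\partial\tau_i},\qquad
  \xi:=\beta(x_2)\,\partial_2F(x)\,\theta_1-\beta(x_1)\,\partial_1F(x)\,\theta_2,
\end{equation*}
where $x=j(\tau)$. Since $\theta_ix_i=2\beta(x_i)$, the field $\xi$
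annihilates $F\circ j$. It also annihilates $\tau_3,\ldots,\tau_n$. For
$\ell\ge1$ and $\nu:=(\ell+1)^2$ consider the $\nu\times\nu$ Wronskian
\begin{equation*}
  \Wr:=\det\big(\xi^k(\tau_1^a\tau_2^b)\big)_{0\le k<\nu,\ 0\le a,b\le\ell}.
\end{equation*}

\begin{Lem}\label{lem:wronskian}
  Suppose that $\ell$ and the size of $F$ are at most $B$, where $B\ge2$.
  \begin{enumerate}
  \item[(a)] There is $W\in\Z[x_1,\ldots,x_n]$ of size at most
    $\poly(B)$ such that
    \begin{equation*}
      \Wr(\tau)=(v(\tau_1)v(\tau_2))^{\ell\nu/2}\,W(j(\tau)).
    \end{equation*}
  \item[(b)] If $F$ is irreducible over $\Q$, involves both $x_1$ and
    $x_2$, and is not proportional to any $\Phi_N(x_1,x_2)$, then $F$
    does not divide $W$ over $\Q$.
  \end{enumerate}
\end{Lem}

The two parts are proved in~\secref{sec:ode}
and~\secref{sec:nonvanishing}. We first deduce the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
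  For $n=1$ the polynomial $H_{\Delta(P)}$ has degree $\delta(P)$. Let
  $n\ge2$. Dropping a coordinate does not increase $y$ or $D$. By
  induction it therefore suffices to find a \emph{shorter relation},
  meaning a non-zero polynomial over $\Q$ of degree at most $\poly(B)$
  that vanishes at $P$ and omits a variable.

  Take $F$ from Lemma~\ref{lem:equation} and put $f=F\circ j$. We may
  assume that $F$ involves every variable, that it is not proportional
  to a special polynomial, and that $\beta(P_i)\ne0$ for all $i$.
  Since its degree is minimal, $F$ is irreducible over $\Q$ and
  $\partial_iF(P)\ne0$ for all $i$.

  Call $\Sigma\subset\Lambda(P)$ \emph{large} if
  $\#\Sigma\ge\#\Lambda(P)/\poly(B)$. Lemma~\ref{lem:liouville}(b)
  gives the following principle.
  \begin{enumerate}
  \item[($*$)] If $A$ has size at most $\poly(B)$ and $A(P)\ne0$, then
    every large set has a large subset on which
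    $|A\circ j|\ge e^{-\poly(B)}$.
  \end{enumerate}

  \smallskip\noindent\emph{Step 0: choice of a polydisc.}
  At least half of the points of $\Lambda(P)$ have
  $\sum\Im\tau_i\le2B$. This part of $\cF^n$ can be cut into
  $\poly(B)$ pieces of diameter at most $1/40$. Hence there is a
  closed polydisc $U$ of radius $1/2$, centered at one of these
  points, such that $\Sigma:=\Lambda(P)\cap\frac1{20}U$ is large. On
  $U$ we have $1/3\le\Im\tau_i\le2B+1$. By the $q$-expansions, the
  $\tau_i$ and the values of $j,j',v,v'$ at the $\tau_i$ are bounded
  on $U$ by $e^{cB}$. Any polynomial of size $\poly(B)$ in these
  functions is then bounded on $U$ by $e^{\poly(B)}$. We use this
  freely below.

  Apply ($*$) to $\partial_1F\cdot\prod_i\beta(x_i)$, whose composition
  with $j$ is
  \begin{equation*}
    \frac{\partial f}{\partial\tau_1}\cdot\prod_{i\ge1}v(\tau_i)\cdot\prod_{i\ge2}j'(\tau_i).
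  \end{equation*}
  After shrinking $\Sigma$, every factor here has modulus at least
  $e^{-\poly(B)}$ on $\Sigma$. With Cauchy's inequality for the first
  factor we obtain
  \begin{equation}\label{eq:step0}
    \max_{\frac1{10}U}|f|\ge e^{-\poly(B)},\qquad
    |v(\tau_i)|\ge e^{-\poly(B)}\quad(\tau\in\Sigma,\ 1\le i\le n).
  \end{equation}

  \smallskip\noindent\emph{Step 1: an equation for the periods.}
  By~\eqref{eq:step0} we may apply Lemma~\ref{lem:aux} to $f$ and
  $u_i=\tau_i$, with a sufficiently large $M=\poly(B)$. Since
  $\log D(P)\le B$, Lemma~\ref{lem:liouville}(a) shows that the
  resulting polynomial vanishes on $\Sigma$. It is non-zero and has
  size at most $\poly(B)$. For each $\tau\in\Sigma$ it therefore has a
  partial derivative $G$, possibly of order zero, with $G(\tau)=0$ and
  $\partial_iG(\tau)\ne0$ for some $i$. There are at most $\poly(B)$
  choices of $(G,i)$, and each $G$ has size at most $\poly(B)$. We
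  shrink $\Sigma$ to a large set on which one choice works, and
  renumber the coordinates so that $i=1$. This does not
  affect~\eqref{eq:step0}. By Lemma~\ref{lem:liouville}(a) again,
  \begin{equation}\label{eq:step1}
    G=0\quad\text{and}\quad|\partial_1G|\ge e^{-\poly(B)}\qquad\text{on }\Sigma.
  \end{equation}

  \smallskip\noindent\emph{Step 2: a lower bound along trajectories.}
  Apply Lemma~\ref{lem:wronskian} with $\ell=\deg G$ and with
  $\poly(B)$ in place of $B$. The polynomials $F$ and $W$ are coprime.
  If $W(P)=0$, their resultant with respect to $x_1$ is a shorter
  relation. Otherwise ($*$) and~\eqref{eq:step0} let us assume that
  $|\Wr|\ge e^{-\poly(B)}$ on $\Sigma$.

  Write $G=\sum G_{ab}(\tau_3,\ldots,\tau_n)\tau_1^a\tau_2^b$, so that
  \begin{equation*}
    \xi^kG=\sum_{a,b}G_{ab}\cdot\xi^k(\tau_1^a\tau_2^b),\qquad 0\le k<\nu.
  \end{equation*}
  Let $\tau\in\Sigma$. By~\eqref{eq:step1}, some $|G_{ab}(\tau)|$ is at
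  least $e^{-\poly(B)}$. Solving the system above by Cramer's rule, we
  see that $|\xi^kG(\tau)|\ge e^{-\poly(B)}$ for some $k<\nu$.

  Choose $\eta=e^{-\poly(B)}$ so that the coefficients of $\eta\xi$ are
  bounded by $1/100$ on $U$. The trajectory $\gamma_\tau$ of $\eta\xi$
  with $\gamma_\tau(0)=\tau$ is then holomorphic on the closed unit
  disc and stays in $\frac1{10}U\cap\{f=0\}$. The $k$-th derivative of
  $G\circ\gamma_\tau$ at $0$ is $\eta^k\xi^kG(\tau)$. By Cauchy's
  inequality there is $M_0=\poly(B)$ such that
  \begin{equation}\label{eq:step2}
    \max_U|G|\le e^{M_0},\qquad
    \max_{|t|=1/2}|G(\gamma_\tau(t))|\ge e^{-M_0}\quad(\tau\in\Sigma).
  \end{equation}

  \smallskip\noindent\emph{Step 3: the shorter relation.}
  The set $\Sigma$ and the number $M_0$ are now fixed. Apply
  Lemma~\ref{lem:aux} to $f$ and
  \begin{equation*}
    u=(G,j(\tau_2),\ldots,j(\tau_n)),
  \end{equation*}
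  with a new, sufficiently large $M>5M_0$. We obtain $A\ne0$ of size at
  most $L\le\poly(M)$ with $|A(u)|\le e^{-ML}$ along every
  $\gamma_\tau$. By~\eqref{eq:step1} and~\eqref{eq:step2},
  Lemma~\ref{lem:division} applies with $g=G\circ\gamma_\tau$ and gives
  \begin{equation*}
    |A^\flat(j(\tau_2),\ldots,j(\tau_n))|\le e^{-(M-5M_0)L}\qquad(\tau\in\Sigma).
  \end{equation*}
  If $A^\flat(P_2,\ldots,P_n)\ne0$, then Lemma~\ref{lem:liouville}(b)
  yields
  \begin{equation*}
    \#\Sigma/\#\Lambda(P)\le cB/(M-5M_0).
  \end{equation*}
  Since $\Sigma$ is large, this fails for a suitable $M=\poly(B)$. For
  that $M$ the polynomial $A^\flat$ is a shorter relation.
\end{proof}

\subsection{The Wronskian and the differential equation of $j$}
\label{sec:ode}

In terms of $v$, the classical third order equation of $j$ reads
\begin{equation*}
  2vv''-(v')^2=\rho(j),\qquad\rho(x):=x^2-1968x-331776.
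\end{equation*}
Indeed $v$ has weight $-2$, so the left side is a modular function
holomorphic on $\H$, and its expansion $q^{-2}-480q^{-1}-848664+O(q)$
identifies it. With $\theta=2v\,d/d\tau$ we thus have
\begin{equation}\label{eq:system}
  \theta j=2\beta(j),\qquad\theta\tau=2v,\qquad\theta v=2vv',\qquad
  \theta v'=(v')^2+\rho(j).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:wronskian}(a)]
  Formal differentiation by the rules~\eqref{eq:system} expresses $\Wr$
  as an integer polynomial $\widetilde W$ in $x_1,\ldots,x_n$ and the
  two triples $(\tau_i,v(\tau_i),v'(\tau_i))$, $i=1,2$. Applying $\xi$
  to a polynomial of degree $d$ adds at most $\poly(B)$ to the degree,
  and multiplies the sum of the absolute values of the coefficients by
  at most $de^{\poly(B)}$. So $\widetilde W$ has size at most
  $\poly(B)$. Let $W$ be the result of setting both triples equal to
  $(0,1,0)$.

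  Let $g\in\SL_2(\C)$ have bottom row $(r,s)$ and put
  $J(\tau)=r\tau+s$. Direct differentiation shows
  that~\eqref{eq:system} still holds when $(\tau,v,v')$ is replaced by
  \begin{equation}\label{eq:triple}
    (g\tau,\ v/J^2,\ v'-2rv/J),
  \end{equation}
  with $j$ and $\theta$ unchanged. Substituting~\eqref{eq:triple} for
  the first triple in $\widetilde W$ therefore gives the Wronskian of
  the functions $(g\tau_1)^a\tau_2^b$. These arise from the
  $\tau_1^a\tau_2^b$ by a constant linear substitution of determinant
  $1$, followed by multiplication by $J(\tau_1)^{-\ell}$. Their
  Wronskian is thus $J(\tau_1)^{-\ell\nu}\Wr$. The same holds for the
  second triple.

  At a given point with $v\ne0$ we can choose $g$ so
  that~\eqref{eq:triple} equals $(0,1,0)$ there, and then $J^2=v$ at
  that point. Doing so for both triples proves the identity wherever
  $v(\tau_1)v(\tau_2)\ne0$, and hence everywhere.
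\end{proof}

\subsection{Non-vanishing of the Wronskian}
\label{sec:nonvanishing}

\begin{Lem}\label{lem:bialgebraic}
  Let $\gamma=(\gamma_1,\gamma_2)$ be a holomorphic map from a disc to
  $\H^2$ with non-constant coordinates. If the images of $\gamma$ and
  of $j\circ\gamma$ both lie in algebraic curves, then
  $\gamma_2=g\gamma_1$ for some $g\in\GL_2^+(\Q)$.
\end{Lem}
\begin{proof}
  The Zariski closures $Y\subset\P^1\times\P^1$ and $C\subset Y(1)^2$
  of the two images are irreducible curves. Delete from $C$ its
  singular points and the points with a coordinate in $\{0,1728\}$. A
  local inverse of $j$ that maps an open subset of $C$ into the image
  of $\gamma$ continues along every path in $C$, with values in $Y$.
  Its monodromy group $\Gamma\subset\PSL_2(\Z)^2$ therefore preserves
  $Y$. Each coordinate $C\to\C\setminus\{0,1728\}$ is a finite covering
  outside a finite set, so the image of $\pi_1(C)$ has finite index.
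  Hence both projections of $\Gamma$ have finite index in
  $\PSL_2(\Z)$, and are Zariski dense in $\PGL_2(\C)$.

  The stabilizer of $Y$ in $\PGL_2(\C)^2$ is thus a proper algebraic
  subgroup that surjects onto both factors. The group $\PGL_2(\C)$ is
  simple and its algebraic automorphisms are inner. By Goursat's lemma
  the stabilizer is $\{(h,ghg^{-1})\}$ for some $g\in\PGL_2(\C)$. Its
  orbits are the graph of $g$ and the complement of that graph, so $Y$
  is the graph.

  Every point of $\P^1(\Q)$ is fixed by a parabolic element of the
  first projection of $\Gamma$. Its image under $g$ is then fixed by a
  parabolic element of $\PSL_2(\Z)$, and so is rational. Hence $g$ is
  rational. Its determinant is positive because
  $g\gamma_1=\gamma_2\in\H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wronskian}(b)]
  Take a zero $x^0=j(\tau^0)$ of $F$ that is generic over $\Q$, so that
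  every rational polynomial vanishing at $x^0$ is divisible by $F$.
  Then $\beta(x_i)$ and $\partial_iF$ are non-zero at $x^0$ for
  $i=1,2$. Hence $\tau_1$ and $\tau_2$ are non-constant on the
  trajectory of $\xi$ through $\tau^0$. Along it $(x_1,x_2)$ lies on
  the curve $F(x_1,x_2,x_3^0,\ldots,x_n^0)=0$.

  If $F$ divides $W$ then $\Wr$ vanishes on this trajectory, so the
  functions $\tau_1^a\tau_2^b$ are linearly dependent on it. By
  Lemma~\ref{lem:bialgebraic} we get $\Phi_N(x_1^0,x_2^0)=0$ for some
  $N$. Then $F$ divides the irreducible polynomial $\Phi_N(x_1,x_2)$,
  contrary to the hypothesis.
\end{proof}

\section{Proofs of the main results}

\subsection{A test point on a special subvariety}

We treat special subvarieties of all dimensions at once, by choosing a
special point that detects their equations.

\begin{Lem}\label{lem:test}
  Let $V$ be special and put $R=\max(2,\deg V,D(V))$. There is a
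  special point $P\in V$ with $D(P)\le\poly(R)$ such that every special
  polynomial of level at most $R$ that vanishes at $P$ vanishes on
  $V$. Moreover $K(P_i)=\Q(\sqrt{-1})$ for $i\notin S_0$.
\end{Lem}
\begin{proof}
  For each $g_i$ in~\eqref{eq:special} other than the identity, the
  curve $\Phi_{\det g_i}=0$ is a coordinate projection of $V$. Hence
  $\det g_i\le R$. We use two facts about a quadratic $z\in\H$ and an
  integer matrix $g$ of determinant $N>0$. First, the ratio
  $\Delta(gz)/\Delta(z)$ lies in $[N^{-2},N^2]$, as one sees by
  transforming the quadratic equations. Second, if $g$ is not scalar
  and $gz=z$, then $|\Delta(z)|\le4N$, because the fixed point equation
  has discriminant $(\operatorname{tr}g)^2-4N$.

  Define $\tau$ by~\eqref{eq:special} with $z_b=R^{4b}\sqrt{-1}$, so
  that $|\Delta(z_b)|=4R^{8b}$, and put $P=j(\tau)$. Then
  \begin{equation}\label{eq:gaps}
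    |\Delta(P_i)|\le R\quad(i\in S_0),\qquad
    4R^{8b-2}\le|\Delta(P_i)|\le4R^{8b+2}\quad(i\in S_b,\ b\ge1).
  \end{equation}
  If $H_\Delta(P_i)=0$ with $|\Delta|\le R$, then $i\in S_0$ and
  $H_\Delta(x_i)$ vanishes on $V$.

  Suppose that $\Phi_N(P_i,P_k)=0$ with $N\le R$, and write
  $\tau_k=g\tau_i$ with $g$ primitive of determinant $N$. By the first
  fact and~\eqref{eq:gaps}, the indices $i$ and $k$ lie in the same
  $S_b$. If $b=0$ we are done. Otherwise
  $\operatorname{adj}(g_k)\,g\,g_i$ fixes $z_b$ and has determinant at
  most $R^3$, so it is scalar by the second fact. Thus
  $\tau_k=g\tau_i$ holds identically on~\eqref{eq:special}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lambda}}
\label{sec:descent}

The number $\deg_\Q Z$ is the sum of the degrees of the Galois
conjugates of $Z$. It has the following properties.
\begin{enumerate}
\item[(i)] It does not increase on passing to an irreducible component
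  or to the closure of a coordinate projection. Also
  $\deg_\Q(Z\cap Z')\le\deg_\Q Z\cdot\deg_\Q Z'$, by B\'ezout's
  inequality \cite[Example~12.3.1]{fulton}.
\item[(ii)] If $P'\in Z\subsetneq Y(1)^w$ then
  $\delta(P')\le\deg_\Q Z$. Indeed, the polynomials of degree at most
  $\deg_\Q Z$ that vanish on all conjugates of $Z$ form a non-zero
  vector space defined over $\Q$.
\end{enumerate}

Let $V\in X^\sp$, take $R$ and $P$ from Lemma~\ref{lem:test}, and put
\begin{equation*}
  B:=\max\big(2,\ \deg_\Q X,\ \lambda(V),\ y(P),\ \log D(P)\big).
\end{equation*}
By Lemma~\ref{lem:height} we have
$B\le c(\e)R^\e\lambda(V)\deg_\Q X$ for every $\e>0$. It therefore
suffices to prove
\begin{equation}\label{eq:goal}
  R\le\poly(B),
\end{equation}
since a small enough $\e$, depending only on $n$, lets us absorb the
power of $R^\e$ into the left side. By~\eqref{eq:class} we also have
\begin{equation}\label{eq:level}
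  |\Delta(P_i)|\le c\cdot\big(B\,[\Q(P_i):\Q]\big)^3.
\end{equation}

Let $Z\supset V$ be a special subvariety with
$\deg_\Q Z\le\poly(B)$, for instance $Z=Y(1)^n$. We show that
either~\eqref{eq:goal} holds or there is another such subvariety of
smaller dimension. The second alternative can occur at most $n$ times
in succession, so this proves the theorem.

If $Z\subset X$ then $Z=V$ by maximality. By (i) and (ii), both
$\deg V$ and the degrees of the constant coordinates of $V$ are then at
most $\poly(B)$. So~\eqref{eq:level} gives~\eqref{eq:goal}.

If $Z\not\subset X$ then $w:=\dim Z>\dim(Z\cap X)\ge0$. Choose one
coordinate from each block of $Z$. The projection to these coordinates
maps $Z$ onto $Y(1)^w$ and maps $Z\cap X$ into a proper subvariety. By
(i) and (ii), the image $P'$ of $P$ satisfies $\delta(P')\le\poly(B)$.
Proposition~\ref{prop:relation} gives a special polynomial $Q$ in the
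chosen coordinates, of degree at most $\poly(B)$, with $Q(P)=0$. Its
level is also at most $\poly(B)$, by~\eqref{eq:level} or because
$N\le\deg\Phi_N$.

If this level exceeds $R$ then~\eqref{eq:goal} holds. Otherwise $Q$
vanishes on $V$ by Lemma~\ref{lem:test}, but it does not vanish on $Z$.
Let $Z'$ be a component of $Z\cap\{Q=0\}$ containing $V$. It has
dimension $w-1$, and $\deg_\Q Z'\le\poly(B)$ by (i). In the
parameters~\eqref{eq:special} of $Z$, the locus $Q=0$ is a countable
union of sets $z_b=t$ with $t$ quadratic, or of sets $z_b=gz_{b'}$ with
$b\ne b'$ and $g\in\GL_2^+(\Q)$. Their images are special subvarieties
of dimension $w-1$, and $Z'$ must be one of them. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

With $R$ as above, Theorem~\ref{thm:lambda} reads
$R\le(2\lambda(V)\deg_\Q X)^\kappa$ for an effective $\kappa\ge1$
depending only on $n$. By~\eqref{eq:siegel} with $\e=1/(2\kappa)$ we
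have $\lambda(V)\le cR^{1/(2\kappa)}$. Hence
$R\le(c\deg_\Q X)^{2\kappa}$. \qed

\subsection{A variant using only Tatuzawa's theorem}
\label{sec:tatuzawa}

This subsection is not needed for Theorem~\ref{thm:main}. Following
\cite{bin:ao}, we freeze the coordinates attached to $K_*$. The
argument on intersections of ring class fields is that of
\cite{edixhoven:2,kuhne}.

\begin{Prop}\label{prop:relative}
  For any imaginary quadratic field $K_*\ne\Q(\sqrt{-1})$ and any
  $V\in X^\sp$,
  \begin{equation*}
    \deg V,\ D_*(V)\le\poly(2\lambda_*(V)\deg_\Q X),
  \end{equation*}
  with an exponent independent of $K_*$.
\end{Prop}
\begin{proof}
  Up to the order of coordinates write $V=V_1\times\{P_*\}$, where
  $P_*$ collects the constant coordinates with field $K_*$ and
  $V_1\subset Y(1)^m$. We may assume $m\ge1$. Then $V_1$ is a maximal
  special subvariety of the fiber $X_1$ of $X$ over $P_*$. Let $E$ be a
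  ring class field of $K_*$ containing the coordinates of $P_*$.
  Define $\deg_E$ like $\deg_\Q$, using conjugates over $E$, so that
  $\deg_EX_1\le\deg_\Q X$.

  Take $R$ and $P$ from Lemma~\ref{lem:test} applied to $V_1$. The
  fields $K_i=K(P_i)$ all differ from $K_*$. Let $E'$ be the compositum
  of the ring class fields $E_i=K_i(P_i)$ and put $E_0=E\cap E'$.
  Property (i) holds for $\deg_E$. Since $E$ and $E'$ are linearly
  disjoint over $E_0$, an equation over $E$ for a projection $P'$ of
  $P$ yields one over $E_0$ of no larger degree. Taking its norm, we
  obtain (ii) for such $P'$ in the form
  $\delta(P')\le[E_0:\Q]\deg_EZ$. The proof in~\secref{sec:descent}
  thus applies to $X_1$ and $V_1$, with $\deg_E$ in place of $\deg_\Q$
  and with $[E_0:\Q]$ included in the maximum defining $B$. It remains
  to check that $[E_0:\Q]\le c(\e)R^\e$.

  Let $\Gamma=\Gal(\bar\Q/K_*K_1\cdots K_m)$, and choose
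  $s_i\in\Gal(\bar\Q/K_*)$ acting non-trivially on $K_i$. Conjugation
  by $s_i$ is trivial on $\Gal(E/K_*)$ and is inversion on the class
  group $C_i=\Gal(E_i/K_i)$ \cite[Lemma~9.3]{cox}. So for
  $\sigma\in\Gamma$ the element $\sigma s_i\sigma s_i^{-1}\in\Gamma$
  acts as $\sigma^2$ on $E$, trivially on $E_i$, and trivially on each
  $E_k$ on which $\sigma$ is trivial. Applying this for
  $i=1,\ldots,m$ in turn shows that $\sigma^{2^m}$ is trivial on $E_0$.
  The image of $\Gamma$ in $\Gal(E_0/\Q)$ is therefore a subquotient of
  $\prod C_i$ killed by $2^m$, and it has index at most $2^{m+1}$. By
  genus theory \cite[Proposition~3.11]{cox}, $\#C_i[2]$ is at most the
  number of divisors of $\Delta(P_i)$. Hence
  \begin{equation*}
    [E_0:\Q]\le2^{m+1}\prod_i(\#C_i[2])^m\le c(\e)R^\e.\qedhere
  \end{equation*}
\end{proof}

Tatuzawa \cite{tatuzawa} proved that for each $\e>0$ the
bound~\eqref{eq:siegel} holds, with an effective constant, for all $K$
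with at most one exception $K_*$. After decreasing the constant we may
assume $K_*\ne\Q(\sqrt{-1})$. Take $\e=1/(2\kappa)$, where $\kappa$ is
the larger of the exponents in Theorem~\ref{thm:lambda} and
Proposition~\ref{prop:relative}. Then
\begin{equation*}
  \lambda_*(V)\le c\,(1+D_*(V))^\e,\qquad
  \lambda(V)\le c(\Delta_*)(1+D(V))^\e.
\end{equation*}
Absorbing these powers as in~\secref{sec:main} gives the three
estimates~\eqref{eq:binyamini} for this $K_*$.

\end{document}
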